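\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\poly{\operatorname{poly}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fz{\mathfrak{z}}

\numberwithin{equation}{section}

\begin{document}

\title[The multiparameter quantitative Leibman theorem]{A short proof of the multiparameter quantitative Leibman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
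We give a short proof of the theorem of Green and Tao on the distribution of multiparameter polynomial orbits on nilmanifolds, with polynomial bounds and for boxes with arbitrary sides. The one-parameter theorem is not assumed. We cut the box into progressions whose length depends only on the error tolerance. On such a progression the orbit can be treated as a linear flow, and an elementary commutator argument applies. No bracket polynomials, fibre products or changes of filtration are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the multiparameter quantitative Leibman theorem of Green and Tao \cite[Theorem 8.6]{GT}, in the corrected form given in their erratum \cite{GTe}. The terminology is that of \cite{GT}, and what we need of it is recalled at the end of this section.

The theorem says that a polynomial orbit indexed by a large box can fail to equidistribute only on account of a horizontal character. In \cite{GTe} the case of a cube is derived from the one-parameter result \cite[Theorem 2.9]{GT}. For a general box, the erratum instead sketches how to repeat the proof of that result in several variables. That proof applies van der Corput's inequality, passes to a fibre product of the group with itself, analyses a bracket-linear form, and closes with a double induction on the degree and the nonlinearity of the filtration.

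We give a complete proof which has no fibre product, no bracket form and no induction on filtrations, and which quotes no equidistribution theorem. It follows the plan of Leibman's qualitative argument \cite{Lei}: lift the polynomial orbit to a linear one, and then identify the closure of the linear orbit. This plan is set aside in \cite[\S 1]{GT}, because a linear orbit of length $N$ need only resemble a linear orbit on a subnilmanifold for a much shorter time, such as $N^{1/100}$. Our main observation is that this loss does no harm. It is enough to understand orbits of length $\delta^{-O(1)}$, where $\delta$ is the error tolerance, because the box can be cut into progressions of that length in a great many ways. Letting the common difference range over a box comparable to the original one recovers the full scale in every variable at once.

In \S\ref{poly-sec} we prove an elementary lemma on real polynomials. Linear flows are treated in \S\ref{flow-sec}, short polynomial orbits in \S\ref{short-sec}, and the box in \S\ref{main-sec}. The closest earlier work, and the sources of the ideas used, are as follows.

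\begin{itemize}
\item The commutator identity behind Proposition \ref{parry} comes from Parry's proof \cite{Par} of Leon Green's theorem. We make it quantitative by the averaging device of Venkatesh \cite[\S 3]{Ven}. The descent in Proposition \ref{ratner} is modelled on the factorisation theorem \cite[Theorem 1.19]{GT}.

\item The lifting in \S\ref{short-sec} is due to Furstenberg \cite{Fur} for tori and to Leibman \cite{Lei} for nilmanifolds.

\item Restriction to progressions is used in \cite[\S 3]{GTe}, where the progressions are long and their differences small. We make the opposite choice, as in the averaging argument of Varnavides \cite{Var}. The tiling by blocks of varying length is borrowed from the proof of the ergodic theorem in \cite{KW}. The results of \S\ref{poly-sec} are variants of classical lemmas of Weyl and Vinogradov; compare \cite[Lemmas 3.2 and 4.5]{GT} and \cite[\S 2]{GTe}.

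\item Leng \cite{Leng} proves a stronger theorem, with good dependence on the dimension, using van der Corput's inequality and a refined lemma on bracket polynomials. Flaminio and Forni \cite{FF} obtain good exponents for almost all orbits of certain nilflows, using representation theory. Our exponents are effective, but we make no attempt to compete with these.
\end{itemize}

Here is the statement to be proved.

\begin{theorem}[Green--Tao]\label{main}
Let $m,d,t \geq 1$ be integers and let $0<\delta<1/2$. Let $G/\Gamma$ be a nilmanifold of dimension $m$, with a filtration $G_\bullet$ of degree $d$ and an adapted $\frac1\delta$-rational Mal'cev basis. For every $g \in \poly(\Z^t,G_\bullet)$ and every box $[\vec N] = [N_1]\times\dots\times[N_t]$, at least one of the following holds:
\begin{itemize}
\item[(i)] $(g(\vec n)\Gamma)_{\vec n\in[\vec N]}$ is $\delta$-equidistributed;
\item[(ii)] $N_i \leq \delta^{-O_{m,d,t}(1)}$ for some $i$;
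\item[(iii)] there is a horizontal character $\eta$ with $0<|\eta|\leq\delta^{-O_{m,d,t}(1)}$ and
\[ \|\eta\circ g\|_{C^\infty[\vec N]}\leq \delta^{-O_{m,d,t}(1)}. \]
\end{itemize}
If $N_1=\dots=N_t$, then \textup{(i)} or \textup{(iii)} holds.
\end{theorem}

An example in \cite[\S 1]{GTe} shows that (ii) cannot be omitted for general boxes.

\textsc{Notation.} Implied constants may depend on $m,d,t$. We write $|\cdot|$ for the supremum norm of a vector, or of the coefficients of a linear form, $e^X$ for $\exp X$, and $e(x)$ for $e^{2\pi i x}$. The symbol $\E$ denotes an average, and $[N]=\{1,\dots,N\}$. Integrals over nilmanifolds are with respect to Haar probability measure unless another measure is named. ``BCH'' is the Baker--Campbell--Hausdorff formula.

The group $G$ is connected and simply connected. The Lie algebras of the $G_i$ are $\fg=\fg_0=\fg_1\supseteq\dots\supseteq\fg_{d+1}=0$, and $[\fg_i,\fg_j]\subseteq\fg_{i+j}$. The Mal'cev basis $X_1,\dots,X_m$ has rational structure constants of height at most $1/\delta$. Its final segments span ideals, and each $\fg_i$ is one of these ideals. By nilpotency,
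\begin{equation}\label{nest}
[\fg,X_j]\subseteq\operatorname{span}(X_k:k>j).
\end{equation}
The coordinates $\psi(e^{z_1X_1}\cdots e^{z_mX_m})=(z_1,\dots,z_m)$ identify $G$ with $\R^m$ and $\Gamma$ with $\Z^m$. Let $w_j$ be the largest $i$ with $X_j\in\fg_i$. We use the standard description of polynomial maps in coordinates \cite[Lemma 6.7]{GT}: \emph{if $g\in\poly(\Z^t,G_\bullet)$, then the $j$th coordinate of $\psi(g(\vec n))$ is a real polynomial in $\vec n$ of total degree at most $w_j$.} This algebraic fact is the only result of \cite{GT} that the proof requires, and nothing from \cite{GTe} is used.

The orbit is $\delta$-equidistributed if $|\E_{\vec n\in[\vec N]}F(g(\vec n)\Gamma)-\int F|\leq\delta\|F\|_{\Lip}$ for all Lipschitz $F$. Here $\|F\|_{\Lip}$ is the sum of $\|F\|_\infty$ and the Lipschitz constant, taken in the quotient of the largest metric on $G$ in which $x$ and $y$ are at distance at most $|\psi(xy^{-1})|$. Cutting $e^X$ into many equal steps gives
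\begin{equation}\label{lip}
|F(e^Xx)-F(x)|\leq \|F\|_{\Lip}|X| \qquad (X\in\fg,\ x\in G/\Gamma),
\end{equation}
and we need nothing more about the metric.

We regard horizontal characters as real-valued. Thus a horizontal character is a linear form $\eta$ on $\fg$ which vanishes on $[\fg,\fg]$ and is integral on the $X_j$, and we also write $\eta$ for the homomorphism $x\mapsto\eta(\log x)=\sum_j\eta(X_j)\psi_j(x)$. Finally, if $f(\vec n)=\sum_{\vec j}\alpha_{\vec j}\binom{\vec n}{\vec j}$, then $\|f\|_{C^\infty[\vec N]}=\max_{\vec j\neq0}\vec N^{\vec j}\|\alpha_{\vec j}\|_{\R/\Z}$.

\section{Polynomials which are often close to an integer}\label{poly-sec}

The purpose of this section is to show that a real polynomial which is close to an integer on a dense subset of a box has nearly rational coefficients. We start with the linear case.

\begin{lemma}\label{vino}
Suppose that $0<\sigma\leq1/2$, $0<\eps\leq\sigma/16$ and $N\geq2/\sigma$, and that $\|\theta h\|_{\R/\Z}\leq\eps$ for at least $\sigma N$ integers $h\in[-N,N]$. Then there is a positive integer $r\leq4/\sigma$ with $\|r\theta\|_{\R/\Z}\leq64\eps/(\sigma^2N)$.
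\end{lemma}

\begin{proof}
Two of these integers differ by some $r$ with $1\leq r\leq4/\sigma$. Then $\lambda:=\|r\theta\|_{\R/\Z}\leq2\eps$, and we may assume that $\lambda>0$. Some residue class modulo $r$ contains at least $\sigma N/r$ of the integers. As $h$ runs through this class in $[-N,N]$, the numbers $\theta h$ agree modulo $1$ with a real progression of step $\pm\lambda$ lying in an interval of length $2N\lambda/r$. This interval meets at most $2N\lambda/r+2$ of the intervals $[a-\eps,a+\eps]$, $a\in\Z$, and each of those contains at most $4\eps/\lambda$ terms. Hence $\sigma N/r\leq8\eps N/r+8\eps/\lambda$, and so $\lambda\leq16\eps r/(\sigma N)$.
\end{proof}

\begin{lemma}\label{recur}
There is a constant $C_0=C_0(d,t) \geq 1$ with the following property. Let $f(\vec n)=\sum_{\vec i}\beta_{\vec i}\,\vec n^{\vec i}$ be a real polynomial of total degree at most $d$. Suppose that $0<\sigma\leq1/2$, $0<\eps\leq\sigma^{C_0}$ and $N_1,\dots,N_t\geq\sigma^{-C_0}$, and that $\|f\|_{\R/\Z}\leq\eps$ on a set $S\subseteq[\vec N]$ of density at least $\sigma$. Then there is a positive integer $r\leq\sigma^{-C_0}$ such that
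\[ \|r\beta_{\vec i}\|_{\R/\Z}\leq\sigma^{-C_0}\eps/\vec N^{\vec i}\qquad\text{for all }\vec i\neq0. \]
\end{lemma}

\begin{proof}
We induct on the number of nonconstant monomials in $f$, enlarging $C_0$ at each of the $O(1)$ steps. If there are none, take $r=1$. Otherwise let $\beta\vec n^{\vec i}=\beta n_{j_1}\cdots n_{j_k}$ be one of largest degree.

Let $e_1,\dots,e_t$ be the standard basis of $\Z^t$. The Cauchy--Schwarz inequality, applied to the lines parallel to $e_j$, shows that the density of $S\cap(S-he_j)$, averaged over $|h|\leq N_j$, is at least $\sigma^2/3$. Applying this $k$ times and using convexity, we find that for a proportion $\sigma^{O(1)}$ of the tuples $(h_1,\dots,h_k)$ with $|h_l|\leq N_{j_l}$, the set $S$ contains a cube $\{\vec n+\sum_l\omega_lh_le_{j_l}:\omega\in\{0,1\}^k\}$. The alternating sum of $f$ over such a cube kills every other monomial, and gives
\[ \|\,i_1!\cdots i_t!\,\beta h_1\cdots h_k\|_{\R/\Z}\leq2^k\eps. \]

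For a proportion $\sigma^{O(1)}$ of the tuples $(h_1,\dots,h_{k-1})$, this holds for a proportion $\sigma^{O(1)}$ of the $h_k$. Apply Lemma \ref{vino} in $h_k$, and keep the most popular value $r_1\leq\sigma^{-O(1)}$ of $r$. Then
\[ \|r_1\,i_1!\cdots i_t!\,\beta h_1\cdots h_{k-1}\|_{\R/\Z}\leq\sigma^{-O(1)}\eps/N_{j_k} \]
for a proportion $\sigma^{O(1)}$ of the shorter tuples. After $k$ such steps, all permissible if $C_0$ is large, we have a positive integer $r\leq\sigma^{-O(1)}$ with $\|r\beta\|_{\R/\Z}\leq\sigma^{-O(1)}\eps/\vec N^{\vec i}$.

It follows that $r(f-\beta\vec n^{\vec i})$ is within $\sigma^{-O(1)}\eps$ of an integer on $S$. The inductive hypothesis, applied to this polynomial, gives a multiplier $r'$, and $rr'$ has the required property.
\end{proof}

\section{Linear flows}\label{flow-sec}

In this section we study flows $x\mapsto e^{sA}x$. Filtrations play no part, and it is convenient to work with exponential coordinates.

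An \emph{integral algebra of size at most $K$}, where $K\geq2$, is a nilpotent Lie algebra $\fh$ with underlying space $\R^D$, whose structure constants are integers of absolute value at most $K$, and for which $\Lambda:=\exp(\Z^D)$ is a subgroup of the simply connected group $H=\exp\fh$. Then $H/\Lambda$ is a nilmanifold. In this section implied constants may depend on $D$. A \emph{horizontal form} is an integer linear form on $\fh$ vanishing on $[\fh,\fh]$. For a continuous function $F$ on $H/\Lambda$, let $\|F\|$ be the least constant such that
\[ |F(x)|\leq\|F\|,\qquad|F(e^Xx)-F(x)|\leq\|F\|\,|X| \]
for all $x$ and $X$. Since $e^Ye^X=e^{\Ad(e^Y)X}e^Y$, we have
\begin{equation}\label{translate}
\|F(e^Y\cdot)\|\leq(K+|Y|)^{O(1)}\|F\|.
\end{equation}

Call a subspace \emph{$R$-rational} if it is spanned by integer vectors of norm at most $R$, where $R \geq 2$. By Hermite normal form, such a subspace is spanned by part of a basis of $\Z^D$ with entries bounded by $R^{O(1)}$; the dual basis obeys a similar bound. In particular, a proper $R$-rational subspace is annihilated by a nonzero integer form of norm at most $R^{O(1)}$. Moreover, if $R\geq K$, then in such a basis an $R$-rational subalgebra, or the quotient by an $R$-rational ideal, is an integral algebra of size at most $R^{O(1)}$. Passing to the new coordinates distorts the norms of vectors, forms and functions by at most $R^{O(1)}$.

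The first proposition says that a flow equidistributes unless its generator nearly satisfies a horizontal relation. The freedom to choose the exponent $\tau$ will pay for all polynomial losses later on.

\begin{proposition}\label{parry}
For every $\tau\geq1$ there is $C=C(D,\tau)$ such that, if $\fh$ is an integral algebra of dimension $D$ and size at most $K$, and $A\in\fh$ has $|A|\leq K$, then at least one of the following holds.
\begin{itemize}
\item[(i)] There are $R\in[K,K^C]$ and a horizontal form $\eta$ with $0<|\eta|\leq R$ and $|\eta(A)|\leq R^{-\tau}$.
\item[(ii)] For all $T\geq K^C$, all $x\in H/\Lambda$ and all $F$,
\[ \Big|\E_{s\in[0,T]}F(e^{sA}x)-\int F\Big|\leq\|F\|/K. \]
\end{itemize}
\end{proposition}

\begin{proof}
We induct on $D$, the case $D=0$ being trivial. Implied constants may depend on $\tau$ but not on $C$, which is chosen last. Suppose that (i) fails, and let $T\geq K^C$. Then
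\begin{equation}\label{dioph}
|\eta(A)|\geq K^{-O(1)}\quad\text{for every nonzero horizontal form of norm }K^{O(1)}.
\end{equation}

Let $\fz$ be the last nonzero term of the lower central series. It is central, and it is $K^{O(1)}$-rational, being spanned by iterated brackets of basis vectors. Apply the inductive hypothesis to $\fh/\fz$, with $2\tau$ in place of $\tau$ and a large fixed power of $K$ in place of $K$. Alternative (i) cannot occur there, since pulling the form back to $\fh$ would give (i) with $R^2$ in place of $R$. So for any prescribed $B$, once $C$ is large enough,
\begin{equation}\label{quot}
\Big|\E_{s\in[0,T]}F(e^{sA}x)-\int F\Big|\leq K^{-B}\|F\|\quad\text{if $F$ is invariant under $\exp\fz$.}
\end{equation}

Now let $\|F\|\leq1$. The torus $\fz/(\fz\cap\Z^D)$ acts on $H/\Lambda$. Convolving with a Fej\'er kernel of degree $K^{O(1)}$ on this torus, we approximate $F$ uniformly to within $1/(3K)$ by a sum of $K^{O(1)}$ functions $F_\xi$ such that
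\[ F_\xi(e^Zx)=e(\xi(Z))F_\xi(x)\qquad(Z\in\fz). \]
Here the $\xi$ are distinct linear forms on $\fz$, integral on $\fz\cap\Z^D$ and of norm at most $K^{O(1)}$. We have $\int F_0=\int F$, and $\|F_\xi\|\leq1$ because $\fz$ is central. The term $F_0$ is covered by \eqref{quot}. It therefore suffices to show, for $f=F_\xi$ with $\xi\neq0$ and any prescribed $\eps=K^{-O(1)}$, that
\begin{equation}\label{goal}
|\E_{s\in[0,T]}f(e^{sA}x)|\leq2\eps.
\end{equation}

If $\fh$ is abelian, then $\xi$ is a horizontal form and $f(e^{sA}x)=e(s\xi(A))f(x)$, so \eqref{goal} follows from \eqref{dioph}.

Otherwise, there is an integer vector $X$ of norm at most $K^{O(1)}$, lying in the penultimate nonzero term of the lower central series, such that the form $\eta:=\xi([\,\cdot\,,X])$ is nonzero. This form is horizontal, because $[[\fh,\fh],X]=0$. Since $[A,X]$ lies in $\fz$, we have $e^{sA}e^{vX}=e^{sv[A,X]}e^{vX}e^{sA}$ for all real $s$ and $v$. In the correlation
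\[ \rho(s):=\int f(e^{sA}y)\overline{f(y)}\,dy \]
make the measure-preserving substitution $y\mapsto e^{vX}y$, with $v=1/(2s\eta(A))$. This gives
\[ \rho(s)=-\int f(e^{vX}e^{sA}y)\overline{f(e^{vX}y)}\,dy=-\rho(s)+O(|v||X|). \]
By \eqref{dioph}, therefore, $|\rho(s)|\leq\min(1,K^{O(1)}/|s|)\leq K^{O(1)}|s|^{-1/2}$. Thus the short average $f_\ell(y):=\E_{s\in[0,\ell]}f(e^{sA}y)$ satisfies
\[ \int|f_\ell|^2=\E_{s,s'\in[0,\ell]}\,\rho(s-s')\leq K^{O(1)}\ell^{-1/2}\leq\eps^2 \]
for a suitable $\ell=K^{O(1)}$.

The function $|f_\ell|^2$ is invariant under $\exp\fz$, and it has norm at most $K^{O(1)}$ by \eqref{translate}. By \eqref{quot}, its average along the orbit is at most $2\eps^2$. Hence, by the Cauchy--Schwarz inequality,
\[ |\E_{s\in[0,T]}f(e^{sA}x)|\leq|\E_{s\in[0,T]}f_\ell(e^{sA}x)|+2\ell/T\leq\sqrt2\,\eps+2\ell/T, \]
which gives \eqref{goal} when $C$ is large.
\end{proof}

Iterating, we find that every flow equidistributes in some subnilmanifold at \emph{some} polynomially bounded time. As we have no need to prescribe that time, the generator can simply be moved into a subalgebra at each step.

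\begin{proposition}\label{ratner}
For every $\tau\geq1$ there is $C=C(D,\tau)$ with the following property. Let $\fh$, $K$ and $A$ be as in Proposition \ref{parry}. Then there are $R\in[K,K^C]$, an $R$-rational subalgebra $\fh'$ at distance at most $R^{-\tau}$ from $A$, and a positive integer $T\leq K^C$, such that for all $F$
\begin{equation}\label{sub}
\Big|\E_{s\in[0,T]}F(e^{sA}\Lambda)-\int F\,d\mu'\Big|\leq\|F\|/K.
\end{equation}
Here $\mu'$ is the Haar probability measure on the subnilmanifold $\exp(\fh')\Lambda/\Lambda$.
\end{proposition}

\begin{proof}
Again we induct on $D$. Apply Proposition \ref{parry} with an exponent $\tau_1$, to be chosen in terms of $D$ and $\tau$. In case (ii), take $\fh'=\fh$ and $R=K$. In case (i), we have a horizontal form $\eta$ with $0<|\eta|\leq R_1$ and $|\eta(A)|\leq R_1^{-\tau_1}$, where $K\leq R_1\leq K^{C(D,\tau_1)}$. Its kernel $\fh_1$ is an $R_1$-rational subalgebra, and it contains a vector $A_1$ with $|A-A_1|\leq R_1^{-\tau_1}$.

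Put integral coordinates on $\fh_1$. Choose $K_1=R_1^{O(1)}$ to exceed the size of $\fh_1$, the new norm of $A_1$, and $2R_1$ times the distortion of norms. Apply the inductive hypothesis to $\fh_1$, $K_1$ and $A_1$ with exponent $2\tau+2$. It provides $R_2\geq K_1$, a subalgebra $\fh'$ and a time $T$. Set $R:=R_2^2$. In the original coordinates, $\fh'$ is $R$-rational, its distance from $A_1$ is at most $R_2^{-2\tau-1}\leq\frac12R^{-\tau}$, and \eqref{sub} holds for $A_1$ with error $\|F\|/(2K)$.

Both $R$ and $T$ are at most $R_1^{O_\tau(1)}$, with an exponent that does not depend on $\tau_1$. By BCH,
\[ |\log(e^{sA}e^{-sA_1})|\leq(KT)^{O(1)}|A-A_1|\qquad(0\leq s\leq T). \]
If $\tau_1$ is large enough, then this is at most $1/(2K)$, and also $|A-A_1|\leq\frac12R^{-\tau}$. The proposition follows.
\end{proof}

\section{Short polynomial orbits}\label{short-sec}

We return to the nilmanifold $G/\Gamma$ of Theorem \ref{main}. Let $\fp$ be the Lie algebra of polynomials $W(u)=\sum_{i=0}^du^iW_i$ with $W_i\in\fg_i$, under the pointwise bracket. Its group $P=\exp\fp$ consists of the maps $u\mapsto e^{W(u)}$ from $\R$ to $G$, under pointwise multiplication. In this section we prove the following dichotomy.

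\begin{proposition}\label{short}
For every $\tau\geq1$ there is a positive integer $L\leq\delta^{-O_\tau(1)}$ with the following property. If $p\in P$, and $F$ is a function on $G/\Gamma$ with $\|F\|_{\Lip}\leq1$ and $\int F=0$, then at least one of the following holds.
\begin{itemize}
\item[(i)] There are an integer $R\in[1/\delta,L]$ and a horizontal character $\eta$ with $0<|\eta|\leq R$ and $\|\eta(p(1))-\eta(p(0))\|_{\R/\Z}\leq R^{-\tau}$.
\item[(ii)] There is $T\in[L]$ with $\big|\sum_{n=0}^{T-1}F(p(n)\Gamma)\big|\leq\delta T/8$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The larger nilmanifold.} Let $\fh=\R\partial\oplus\fp$, with $[\partial,W]=dW/du$. In the corresponding group $H$ we have $e^{s\partial}be^{-s\partial}=b(\cdot+s)$ for $b\in P$. Give $\fh$ the basis consisting of $\partial$ and the vectors
\[ E_{ij}:=Q^{i+1}u^iX_j\qquad(0\leq i\leq w_j), \]
where $Q$ is a positive integer. If $[X_j,X_{j'}]=\sum_kc_{jj'k}X_k$, then
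\[ [\partial,E_{ij}]=iQE_{i-1,j},\qquad[E_{ij},E_{i'j'}]=Q\sum_kc_{jj'k}E_{i+i',k}. \]
Assign weight $1$ to $\partial$ and weight $2w_j-i\geq1$ to $E_{ij}$. A bracket of two basis vectors involves only vectors whose weight is at least the sum of their weights, so $\fh$ is nilpotent.

We can choose $Q\leq\delta^{-O(1)}$ with two properties. First, all the structure constants of $\fh$ are integers divisible by the denominators occurring in BCH for $\fh$. This makes $\fh$ an integral algebra of size $\delta^{-O(1)}$, with lattice $\Lambda$. Second, $\exp(Q\sum_jz_jX_j)\in\Gamma$ for all $z\in\Z^m$. This is possible because, by BCH and \eqref{nest}, $\psi(\exp\sum_jz_jX_j)$ is a polynomial in $z$ of bounded degree, with no constant term and with rational coefficients of height at most $\delta^{-O(1)}$. The second property ensures that $\gamma(\Z)\subseteq\Gamma$ for every $\gamma\in\Lambda\cap P$.

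Consequently neither (i) nor (ii) is affected if we multiply $p$ on the right by an element of $\Lambda\cap P$. By \eqref{nest}, right multiplication by $e^{nE_{ij}}$ adds $n$ to the $E_{ij}$-coordinate of $\log p$, and otherwise changes only coordinates with second index greater than $j$. Working through the basis in order of increasing $j$, we may thus assume that $|\log p|\leq1$.

\emph{The orbit as a flow.} Every point of $H/\Lambda$ can be written as $e^{s\partial}b\Lambda$ with $0\leq s<1$ and $b\in P$, and the point determines both $s$ and $b(0)\Gamma$. Put $\phi(s)=6s(1-s)$, and define a continuous function on $H/\Lambda$ by
\[ \Phi(e^{s\partial}b\Lambda):=\phi(s)F(b(0)\Gamma). \]
For any integer $n$ and any $s\in[n,n+1]$, we have
\begin{equation}\label{susp}
\Phi(e^{s\partial}b\Lambda)=\phi(s-n)F(b(n)\Gamma),
\end{equation}
so $\Phi$ is $6$-Lipschitz in the direction $\partial$. An element $a\in P$ acts on the coordinates by
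\begin{equation}\label{action}
(s,\,b(0)\Gamma)\mapsto(s,\,a(-s)b(0)\Gamma).
\end{equation}
By \eqref{lip}, then, $e^W$ changes $\Phi$ by at most $\delta^{-O(1)}|W|$ for $W\in\fp$. The Lie product formula combines these two bounds to give $\|\Phi\|\leq\delta^{-O(1)}$.

Set $A:=\Ad(p^{-1})\partial$, so that $pe^{sA}=e^{s\partial}p$. Choose $K=\delta^{-O(1)}$ to exceed $1/\delta$, the size of $\fh$, $|A|$ and $8\|\Phi(p\,\cdot)\|/\delta$. Apply Proposition \ref{ratner} to the function $\Phi(p\,\cdot)$, with an exponent $\tau_1$ that is large in terms of $\tau$. We obtain $R_1\geq K$, an $R_1$-rational subalgebra $\fh'$ within $R_1^{-\tau_1}$ of $A$, and an integer $T$, with $R_1,T\leq\delta^{-O_\tau(1)}$. By \eqref{susp}, and since $\int_0^1\phi=1$,
\begin{equation}\label{approx}
\Big|\frac1T\sum_{n=0}^{T-1}F(p(n)\Gamma)-\int\Phi\,d\nu\Big|\leq\delta/8,
\end{equation}
where $\nu$ is the translate of $\mu'$ by $p$.

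\emph{The dichotomy.} Define a linear map $\Psi:\fh\to\R\oplus\fg$ by
\[ \Psi(c\partial+W):=\Big(c,\int_0^1W(u)\,du\Big), \]
and consider the subspace $U:=\Psi(\fh')+(0\oplus[\fg,\fg])$. It is $R_1^{O(1)}$-rational with respect to the basis $(1,0),(0,X_1),\dots,(0,X_m)$.

Suppose first that $U$ is a proper subspace. It is then annihilated by a nonzero integer form $(k,\eta)$ of norm at most $R_1^{O(1)}$, and $\eta$ is a horizontal character. Expanding $\Ad(p^{-1})$ as a series, we see that $A$ differs from $\partial+\frac{d}{du}\log p$ by a polynomial with values in $[\fg,\fg]$. Evaluating $(k,\eta)$ at $\Psi(A)$ therefore gives
\[ |k+\eta(p(1))-\eta(p(0))|\leq R_1^{O(1)-\tau_1}. \]
Choose an integer $R=R_1^{O(1)}$ exceeding both $R_1$ and $|\eta|$. These implied constants do not depend on $\tau_1$, so for large $\tau_1$ the right-hand side is at most $R^{-\tau}<1$. In particular $\eta\neq0$, since otherwise $k=0$ as well. Thus (i) holds, provided that $L$ is taken large enough.

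Suppose instead that $U=\R\oplus\fg$. Let $V$ be the space of $\fg/[\fg,\fg]$-valued polynomials obtained by reducing the elements of $\fh'\cap\fp$. Our assumption implies that the integrals $\int_0^1v$, $v\in V$, fill out $\fg/[\fg,\fg]$. It also implies that $\fh'$ contains an element of $\partial+\fp$. Taking brackets with this element shows that $V$ is closed under differentiation, and hence, by Taylor's formula, under translation. So the subspace $\{v(u):v\in V\}$ does not depend on $u$. It contains the integrals just mentioned, and is therefore all of $\fg/[\fg,\fg]$.

The subalgebra $\fk:=\Ad(p)(\fh'\cap\fp)$ of $\fp$ also reduces to $V$. Thus for each $u$ the subalgebra $\{W(u):W\in\fk\}$ of $\fg$ surjects onto $\fg/[\fg,\fg]$, and by nilpotency it equals $\fg$. Now $\nu$ is invariant under $\exp\fk$. Apply \eqref{action} with $a$ ranging over a countable dense subset of $\exp\fk$. It follows that, for almost every $s$, the conditional distribution of $b(0)\Gamma$ given $s$ is $G$-invariant, and so is Haar measure. Since $\int F=0$, we conclude that $\int\Phi\,d\nu=0$, and \eqref{approx} gives (ii).
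\end{proof}

\section{Proof of Theorem \ref{main}}\label{main-sec}

Let $C_0$ be the constant of Lemma \ref{recur}, put $\tau:=(2m+5)C_0$, and let $L$ be given by Proposition \ref{short}. Suppose that alternatives (i) and (ii) of the theorem both fail. Subtracting the mean from a test function and rescaling, we find $F$ with
\begin{equation}\label{bias}
\|F\|_{\Lip}\leq1,\qquad\int F=0,\qquad|\E_{\vec n\in[\vec N]}F(g(\vec n)\Gamma)|\geq\delta/2.
\end{equation}
Since every $N_i$ is large, the integers $N_i':=\lfloor\delta N_i/(8tL)\rfloor$ satisfy
\[ N_i'\geq L^\tau,\qquad N_i'\geq\delta^{O(1)}N_i. \]

Let $\vec x\in[\vec N]$ and $\vec q\in[\vec N']$. By the description of $g$ in coordinates, $u\mapsto g(\vec x+u\vec q)$ is a product of maps $e^{f_j(u)X_j}$ with $\deg f_j\leq w_j$, and so it extends to an element of $P$. Call the pair $(\vec x,\vec q)$ \emph{resonant} if this element satisfies alternative (i) of Proposition \ref{short}. We claim that \emph{for each $\vec q \in [\vec N']$, the pair $(\vec x,\vec q)$ is resonant for a proportion at least $\delta/4$ of the $\vec x\in[\vec N]$.}

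To see this, split $[\vec N]$ into maximal progressions of common difference $\vec q$, and tile each of them from its first point as follows. Let $\vec x$ be the first point not yet covered. If $(\vec x,\vec q)$ is resonant, or if $\vec x+L\vec q\notin[\vec N]$, make $\{\vec x\}$ an exceptional tile. Otherwise use the tile $\{\vec x+n\vec q:0\leq n<T\}$ provided by Proposition \ref{short}(ii). The tiles of the second kind contribute at most $\delta/8$ to the average in \eqref{bias}. The points with $\vec x+L\vec q\notin[\vec N]$ have density at most $\sum_iLq_i/N_i\leq\delta/8$. The claim follows.

Every resonant pair has a witness $(R,\eta)$, where $R$ is an integer with $2<1/\delta\leq R\leq L$. For given $R$ there are at most $(2R+1)^m\leq R^{2m}$ choices of $\eta$. Since $\sum_{R\geq3}R^{-2}<1$, some witness $(R,\eta)$ serves for a proportion at least
\[ \tfrac14\delta R^{-2-2m}\geq R^{-2m-5}=:\sigma \]
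of all pairs in $[\vec N]\times[\vec N']$. We may then fix $\vec x$ so that
\[ \|\eta(g(\vec x+\vec q))-\eta(g(\vec x))\|_{\R/\Z}\leq R^{-\tau}=\sigma^{C_0} \]
for a proportion at least $\sigma$ of the $\vec q\in[\vec N']$.

The expression inside the norm is a polynomial $\sum_{\vec i\neq0}\beta_{\vec i}\,\vec q^{\,\vec i}$ of total degree at most $d$, and $N_i'\geq R^\tau=\sigma^{-C_0}$ for each $i$. Lemma \ref{recur}, with $\eps=\sigma^{C_0}$, gives a positive integer $r\leq L^\tau$ such that
\[ \|r\beta_{\vec i}\|_{\R/\Z}\leq1/(\vec N')^{\vec i}\leq\delta^{-O(1)}/\vec N^{\vec i}\qquad(\vec i\neq0). \]
Now
\[ r\eta(g(\vec n))=r\eta(g(\vec x))+\sum_{\vec i\neq0}r\beta_{\vec i}\,(\vec n-\vec x)^{\vec i}. \]
The coefficient of $\binom{\vec n}{\vec j}$ in $(\vec n-\vec x)^{\vec i}$ is an integer. It vanishes unless $\vec j\leq\vec i$ coordinatewise, and it is $O(\vec N^{\vec i-\vec j})$ because $\vec x\in[\vec N]$. Hence $\|r\eta\circ g\|_{C^\infty[\vec N]}\leq\delta^{-O(1)}$. Since $0<|r\eta|\leq L^{\tau+1}$, alternative (iii) holds for the character $r\eta$.

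Finally, suppose that $N_1=\dots=N_t=N$ and that (ii) holds. By \eqref{nest}, the first coordinate $\psi_1$ is a horizontal character with $|\psi_1|=1$, and trivially $\|\psi_1\circ g\|_{C^\infty[\vec N]}\leq N^d\leq\delta^{-O(1)}$. So (iii) holds in this case too, and the proof is complete. \qed

\begin{remark}
A reader willing to assume the one-parameter theorem \cite[Theorem 2.9]{GT} can omit \S\S\ref{flow-sec}--\ref{short-sec}. Applied to an orbit of length $L$ with tolerance $\delta/8$, that theorem gives either Proposition \ref{short}(ii) with $T=L$, or a character with $0<|\eta|\leq R$ and $\|\eta(p(1))-\eta(p(0))\|_{\R/\Z}\leq R/L$, where $R=\delta^{-O(1)}$ does not depend on $L$. One then takes $L=\lceil R^{\tau+1}\rceil$. Thus \S\ref{poly-sec} and \S\ref{main-sec} by themselves reduce the theorem for general boxes to the one-parameter case, a reduction which was not found in \cite{GTe}.
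\end{remark}

\end{document}
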